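\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[]{Extreme Values of the Landscape Function\\ in the Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ be the Anderson Hamiltonian on a box of side $2n$ in $\Z^d$ or $\R^d$, and let $u=H^{-1}1$ be its landscape function. Numerically, the $j$-th eigenvalue of $H$ times the height of the $j$-th highest peak of $u$ is almost constant. S\'anchez-Mendoza conjectured that for $j=1$ this product tends to $\mu_d/(2d)$, where $\mu_d$ is the first Dirichlet eigenvalue of the unit ball. We prove this in every dimension and for all $j=o(n^d)$. We also show that the lowest eigenfunctions have their extrema at asymptotically highest peaks of $u$, and that this fails when small values of $V$ are very rare. The main tool is the representation of an eigenfunction by a killed random walk.
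\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
Let $(V(z))_{z\in\Z^d}$ be independent, identically distributed, nonnegative random variables and let $\Lambda_n=\Z^d\cap(-n,n)^d$. The Anderson Hamiltonian is
$$H=-\Delta+V,\qquad \Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),$$
acting on functions that vanish outside $\Lambda_n$. We denote its eigenvalues by
$$0<\lambda_1\le\lambda_2\le\dots$$
The \emph{landscape function} of Filoche \& Mayboroda \cite{FM} is the solution of
$$Hu=1 \quad\mbox{in } \Lambda_n,\qquad u=0\quad\mbox{outside }\Lambda_n.$$
A \emph{peak} is a point of $\Lambda_n$ at which $u$ is at least as large as at all its neighbors. We list the values of $u$ at the peaks as
$$\max u=u_1\ge u_2\ge\dots$$
All these objects depend on $n$. The appeal of $u$ is that one linear solve appears to reveal the bottom of the spectrum: in experiments, the peaks mark where the eigenfunctions localize and their heights determine the eigenvalues.

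\subsection{The Problem.}
Arnold, David, Filoche, Jerison \& Mayboroda \cite{ADFJM} found, by computation and a heuristic argument in the continuous setting, that
\begin{equation}\label{eq:rule}
\lambda_j\,u_j\approx 1+\frac d4
\end{equation}
for the low eigenvalues. Chenn, Wang \& Zhang \cite{CWZ} proved $\lambda_1u_1\to\pi^2/8$ for a Bernoulli potential on an interval and studied higher eigenvalues numerically. S\'anchez-Mendoza \cite{SM} then formulated a precise statement for all dimensions. We write $\mu_d$ for the first Dirichlet eigenvalue of the unit ball in $\R^d$ and $\omega_d$ for its volume.

\begin{conjecture}[S\'anchez-Mendoza]
Suppose that $0<\P(V(0)=0)<1$, or that $\P(V(0)\le v)\sim cv^{\kappa}$ as $v\downarrow0$ for some $c,\kappa>0$. Then, almost surely,
$$\lim_{n\to\infty}\lambda_1\cdot\max u=\frac{\mu_d}{2d}.$$
\end{conjecture}

He proved the case $d=1$, as well as the lower bound in every dimension. To our knowledge, the upper bound has remained open for all $d\ge2$. Deterministic upper bounds for $\lambda_1\max u$ with larger constants are due to van den Berg \& Carroll \cite{BC} (for domains) and Vogt \cite{Vogt}. For higher eigenvalues, the landscape law of David, Filoche \& Mayboroda \cite{DFM} (see \cite{AFMWZ} for the lattice) compares the eigenvalue counting function with a counting function for $1/u$. It does so only up to constant factors in the energy and thus does not identify the constant in \eqref{eq:rule}.

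The eigenvalues by themselves are much better understood, through the work of Donsker \& Varadhan \cite{DV}, Sznitman \cite{Sz}, Antal \cite{Antal} and Biskup \& K\"onig \cite{BK}. The difficulty with $u$ is that a pointwise quantity has to be controlled, for which there is no Rayleigh quotient. We take our cue from Lederman \& Steinerberger \cite{LS}, who locate the extrema of the Fiedler vector by writing it as the expected payoff of a random walk and comparing the payoff with a hitting time.

\subsection{A Comment on the Continuous Case.}\label{sec:cont}
We extend $V$ to $\R^d$ so that it is constant on each \emph{cell} $z+[-1/2,1/2)^d$, $z\in\Z^d$. One may then let $\Delta$ be the usual Laplacian with Dirichlet conditions on $\Lambda_n=(-n,n)^d$. In that case a peak is a cell containing a local maximum of $u$ in $\Lambda_n$, and its height is the supremum of $u$ over these local maxima. All our results hold in both settings and the proofs are written for both at once. On the lattice, integrals over subsets of $\Lambda_n$ are sums.

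\section{Main Results}

We prove two kinds of results. The first concerns the height of the peaks: the conjecture is true, it extends to the first $o(n^d)$ eigenvalues, and it is one member of a family of limit laws indexed by the lower tail of $V$. The second concerns their location: the case in the conjecture is the only member of this family in which the ground state has its maximum at a peak of nearly maximal height.

\subsection{A Representation Formula.}
Let $X_t$ be the process with generator $\Delta$, that is, a continuous-time simple random walk or a Brownian motion. Kill it at rate $V(X_t)$ and upon leaving $\Lambda_n$, and let $\zeta$ be its lifetime. If $H\phi=\lambda\phi$, the Feynman--Kac formula gives
\begin{equation}\label{eq:game}
\phi(x)=\E_x\int_0^\zeta\lambda\,\phi(X_s)\,ds\qquad\mbox{and}\qquad u(x)=\E_x\zeta.
\end{equation}
On the lattice, this is the game of \cite[Theorem 1]{LS} on a weighted graph: merge the complement of $\Lambda_n$ into one terminal vertex and join each $x$ to it by a further edge of weight $V(x)$. The landscape function is the expected hitting time of the terminal vertex. We use the formula in its fixed-time form
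\begin{equation}\label{eq:rep}
\phi(x)=e^{\lambda t}\,\E_x\big[\phi(X_t);\ \zeta>t\big].
\end{equation}
If $|\phi|$ is maximal at $x$, it follows that
\begin{equation}\label{eq:surv}
\P_x(\zeta>t)\ge e^{-\lambda t}\quad\mbox{for all }t>0,\qquad\mbox{and hence}\qquad\lambda\,u(x)\ge1.
\end{equation}
This observation is known, see \cite{FM,RS,St}. It suggests treating the survival probability as the basic object: its integral is $u$ and its decay rate controls the eigenvalues. We will obtain sharp constants by bounding it through symmetrization and by analyzing when \eqref{eq:rep} forces equality in that bound.

\subsection{The Height of the Peaks.}
Let $h(v)=-\log\P(V(0)\le v)$. We assume throughout that $0<h(v)<\infty$ for small $v>0$ and that, for some $\beta\ge0$,
\begin{equation}\label{eq:reg}
\lim_{v\downarrow0}\frac{h(wv)}{h(v)}=w^{-\beta}\qquad\mbox{for all }w>0.
\end{equation}
Both hypotheses in the conjecture imply \eqref{eq:reg} with $\beta=0$. This case contains Bernoulli, uniform, exponential and log-normal potentials.

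\begin{theorem}\label{thm:1}
Let $d\ge1$ and $\beta=0$. Almost surely, for every sequence of positive integers $j=j_n=o(n^d)$, there are at least $j$ peaks once $n$ is large and
$$\lim_{n\to\infty}\lambda_j\,u_j=\frac{\mu_d}{2d}.$$
\end{theorem}

The conjecture is the case $j=1$. For $d=1,2,3$ the constant is approximately $1.234$, $1.446$ and $1.645$, while \eqref{eq:rule} gives $1.25$, $1.5$ and $1.75$.

\subsection{An Admissible Class.}
For general $\beta$, the limit is described by two optimization problems. Let $B_t$ be Brownian motion in $\R^d$ with generator $\Delta$. For measurable $W:\R^d\to[0,\infty]$ we define measures $k_t^W(y,\cdot)$ by
$$K_t^Wf(y)=\int f\,dk_t^W(y,\cdot)=\E_y\Big[e^{-\int_0^tW(B_s)ds}f(B_t)\Big],$$
and we set
$$s_t^W=K_t^W1,\qquad u^W=\int_0^\infty s_t^W\,dt,\qquad \lambda(W)=\inf_{f\in H^1(\R^d),\ \|f\|_2=1}\int|\nabla f|^2+Wf^2 .$$
We call $W$ \emph{admissible} if
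$$I(W)=\int_{\{W<\infty\}}W^{-\beta}\,dy\le1 .$$
For $\beta=0$, this means that $\{W<\infty\}$ has volume at most $1$. Let
$$a=\inf_{I(W)\le1}\lambda(W),\qquad b=\sup_{I(W)\le1}u^W(0).$$
Both numbers are positive and finite, and depend only on $d$ and $\beta$. Finally, put
$$N(R)=R^d\,h(R^{-2}),$$
let $R_{n,j}$ be the least positive integer $R$ with $N(R)\ge\log(n^d/j)$, and let $R_n=R_{n,1}$.

\begin{theorem}\label{thm:2}
Let $d\ge1$ and $\beta\ge0$. Almost surely, for every sequence of positive integers $j=j_n=o(n^d)$, there are at least $j$ peaks once $n$ is large and
$$u_j=(b+o(1))\,R_{n,j}^2,\qquad \lambda_j=(a+o(1))\,R_{n,j}^{-2}.$$
In particular, $\lambda_ju_j\to ab$.
\end{theorem}

The proof is given in \S\ref{sec:pf2}. The new part is the statement about $u_j$. The statement about $\lambda_j$ is a finite-volume form of known Lifshitz asymptotics (see \cite{Antal,BK,Sz}, and \cite{SM} for $j=1$), and the problem defining $a$ is equivalent to the one in \cite{BK}. We include a proof because it takes only a few more lines.

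\begin{proposition}
If $\beta=0$, then $a=\mu_d\,\omega_d^{2/d}$ and $b=\omega_d^{-2/d}/(2d)$. For fixed $d$, we have $ab\to1$ as $\beta\to\infty$.
\end{proposition}

Theorem \ref{thm:1} follows from Theorem \ref{thm:2} and the first assertion. For instance, if $p=\P(V(0)=0)\in(0,1)$, then almost surely
$$\max u\sim\frac1{2d}\left(\frac{d\log n}{\omega_d\log(1/p)}\right)^{2/d}.$$
Since $\mu_d>2d$, the second assertion shows that no constant depending only on $d$ can make \eqref{eq:rule} asymptotically exact for all distributions.

\subsection{The ``highest peak hypothesis'' and counterexamples.}
So far, eigenvalues and peaks have been matched by rank only. The next result says whether a low eigenfunction actually has its extremum at one of the highest peaks.

\begin{theorem}\label{thm:3}
Almost surely, the following holds for every sequence $j=j_n=n^{o(1)}$, all real eigenfunctions $\phi_n$ belonging to $\lambda_j$ and all points $x_n$ where $|\phi_n|$ is maximal.
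\begin{enumerate}
\item If $\beta=0$, then $u$ has a local maximum of height at least $u(x_n)$ within distance $o(R_n)$ of $x_n$, and
$$\frac{u(x_n)}{\max u}\to1,\qquad\lambda_j\,u(x_n)\to\frac{\mu_d}{2d}.$$
\item If $\beta>0$, then for every $A>0$
$$\limsup_{n\to\infty}\ \max_{|x-x_n|\le AR_n}\frac{u(x)}{\max u}<1.$$
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{sec:pf3}. The reason for the dichotomy is simple. For $\beta=0$, an empty ball solves both optimization problems. For $\beta>0$, the best way to prolong the life of a walk started at one given point differs from the best way to lower the eigenvalue, and a large box contains wells of both shapes.

An example with $\beta=1$ is $V=\min(1,1/\xi)$, where $\xi$ is exponentially distributed. Theorem \ref{thm:2} gives $u_j/u_1\to(1-\varepsilon/d)^{2/(d+2\beta)}$ for $j=\lceil n^\varepsilon\rceil$. Hence, whenever $\beta>0$, there is almost surely an $\varepsilon>0$ such that for large $n$ at least $n^\varepsilon$ peaks are higher than the value of $u$ at the maximum of the ground state.

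\subsection{A Ranking Problem.}
When $\beta=0$, Theorems \ref{thm:2} and \ref{thm:3} show that the maximum of the ground state is close to a peak of rank $n^{o(1)}$. All such peaks have the same height to leading order, so our argument cannot tell them apart. Does the rank stay bounded in probability? We do not know.

\section{Proofs}

\subsection{Some Preliminary Considerations.}
The scale $R$ is always a positive integer and $D_r$ is the open ball of radius $r$ about $0$. Since $h$ is monotone, \eqref{eq:reg} holds locally uniformly in $w$. Thus $N(wR)/N(R)\to w^{d+2\beta}$ locally uniformly. Also, $N(2R)\ge2N(R)$, and $N(R)\ge cR^d$ for large $R$. In particular,
\begin{equation}\label{eq:N}
N(R_{n,j})=(1+o(1))\log(n^d/j)\qquad\mbox{if }j=o(n^d),
\end{equation}
and $R_{n,j}/R_n\to1$ if $j=n^{o(1)}$.

If $W$ is admissible, then $|\{W<w\}|\le w^\beta$ for all $0<w<\infty$. We let $W^*$ be the radial nondecreasing function whose sublevel sets have the same volumes as those of $W$. It is again admissible.

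\begin{lemma}\label{lem:sym}
If $W$ is admissible, then $\lambda(W^*)\le\lambda(W)$ and $s_t^W(y)\le s_t^{W^*}(0)$ for all $t,y$. Moreover, for every $W\ge0$, every $y$ and every $t>1$,
\begin{equation}\label{eq:decay}
s_t^W(y)\le C_d\,t^d e^{-(t-1)\lambda(W)}+\P_0(|B_t|>t^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. The inequalities of P\'olya--Szeg\H{o} and Hardy--Littlewood \cite{LL} give $\|\nabla f^*\|_2\le\|\nabla f\|_2$ and $\int W^*(f^*)^2\le\int Wf^2$. This is the first claim.

For the second claim we may, by monotone convergence, replace $W$ and $W^*$ by their minima with a constant $M$. Then $s_t^W(y)$ is the limit as $m\to\infty$ of $\E_y\prod_{i=1}^m g(B_{it/m})$, where $g=e^{-tW/m}$. The function $g$ is a positive constant plus a nonnegative function supported on a set of finite volume. Expand the product accordingly. The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that an integral $\int\prod_if_i(\sum_lc_{il}y_l)\,dy_1\cdots dy_m$ with $f_i\ge0$ does not decrease when every $f_i$ is replaced by $f_i^*$. Applying it to each term proves the claim.

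By monotone convergence of quadratic forms \cite{Simon}, $K_t^W$ is the semigroup of the closed, possibly not densely defined, form $\int|\nabla f|^2+Wf^2$. Its norm on $L^2$ is thus $e^{-t\lambda(W)}$. Also, $K_1^W$ is dominated by the heat kernel and so maps $L^2$ to $L^\infty$ with norm at most $C_d$. Applying $K_1^WK_{t-1}^W$ to the indicator function of $y+D_{t^2}$ gives \eqref{eq:decay}.
\end{proof}

Every admissible $W^*$ is at least $1$ outside the ball of volume one, which shows $a>0$. The last term in \eqref{eq:decay} decays faster than any exponential, so $b<\infty$. The potential that is $1$ on this ball and $\infty$ elsewhere shows $a<\infty$ and $b>0$. Next we describe the potentials that minimize $\lambda$.

\begin{lemma}\label{lem:rigid}
Let $W$ be admissible with $\lambda(W)=a$. If $\beta=0$, then, up to null sets, $W=0$ on a ball of volume one and $W=\infty$ elsewhere. If $\beta>0$, then $u^W(y)<b$ for every $y$.
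\end{lemma}

\begin{proof}
Let $\beta=0$. Since $\{W<\infty\}$ has finite volume, the form domain embeds compactly into $L^2$ and $\lambda(W)$ is attained by some $f\ge0$. The function $f^*$ vanishes outside the ball of volume one, whose first Dirichlet eigenvalue is at least $a$. Hence
$$a\le\|\nabla f^*\|_2^2\le\|\nabla f\|_2^2\le\|\nabla f\|_2^2+\int Wf^2=a.$$
So $f^*$ is the ground state of that ball and $Wf^2=0$. The theorem of Brothers \& Ziemer \cite{BZ} says that $\|\nabla f^*\|_2=\|\nabla f\|_2$ forces $f$ to be a translate of $f^*$, provided that $\nabla f^*\ne0$ almost everywhere on $\{0<f^*<\sup f^*\}$. This applies here and proves the claim.

Let $\beta>0$ and suppose that $u^W(y)=b$. By Lemma \ref{lem:sym} we may assume $W=W^*$ and $y=0$. Then $W$ is finite on a ball $D_{r_0}$ with $0<r_0\le\infty$, infinite outside its closure, and positive away from $0$. It tends to $\infty$ at infinity, so $\lambda(W)$ is attained by some $f$, and $f=e^aK_1^Wf$ is bounded. Let $G$ be the density of $\int_0^\infty k_t^W(0,\cdot)\,dt$.

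Take a bounded function $\rho$ of integral zero with compact support in $D_{r_0}\setminus\{0\}$. For small $|\varepsilon|$, the potential $W_\varepsilon=(W^{-\beta}+\varepsilon\rho)^{-1/\beta}$ is admissible. It equals $W+q$, where $q$ vanishes off the support of $\rho$ and $q=-(\varepsilon/\beta)W^{1+\beta}\rho+O(\varepsilon^2)$ uniformly. The operator $\int_0^\infty K_t^Wdt$ has norm at most $b$ on bounded functions. Testing with $f$ and using the resolvent identity, we obtain
$$a\le\lambda(W_\varepsilon)\le a+\int qf^2,\qquad b\ge u^{W_\varepsilon}(0)=b-\int q\,G\,u^W+O(\varepsilon^2).$$
Since $\varepsilon$ can have either sign and $\rho$ is arbitrary, both $f^2W^{1+\beta}$ and $Gu^WW^{1+\beta}$ are constant almost everywhere on $D_{r_0}$. The first constant is positive because $f\ne0$. Therefore
\begin{equation}\label{eq:EL}
G\,u^W=Cf^2\qquad\mbox{almost everywhere on }D_{r_0}.
\end{equation}
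Near the origin $W$ is bounded and, in the sense of distributions,
$$\Delta f=(W-a)f,\qquad\Delta u^W=Wu^W-1,\qquad\Delta G=WG-\delta_0.$$
Thus $f$ and $u^W$ are $C^1$ near $0$. Since $u^W(0)>0$, equation \eqref{eq:EL} shows that $G$ is $C^1$ there as well. But then $G$ differs from the fundamental solution of $-\Delta$ by a function with bounded Laplacian, so the fundamental solution is $C^1$ near $0$. This is false in every dimension.
\end{proof}

We now pass from the random potential to its scaling limits. The potential seen from $z\in\Z^d$ at scale $R$ is
$$V_{z,R}(y)=R^2\,V(z+Ry),\qquad y\in\R^d.$$
These functions are not uniformly bounded, so we keep track of all their truncations. Let $\mathcal K$ be the set of sequences $(W_M)_{M\ge1}$ in $L^\infty(\R^d)$ with $0\le W_1\le W_2\le\dots$ and $W_M\le M$. With the product of the weak-$*$ topologies, $\mathcal K$ is compact and metrizable. We identify $V_{z,R}$ with the point $(\min(V_{z,R},M))_{M\ge1}$. The \emph{profile} of a point of $\mathcal K$ is $W=\sup_MW_M$, and we call the point admissible if its profile is.

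The next lemma is deterministic; $V$, $z$ and $x$ may all vary with $R$.

\begin{lemma}\label{lem:cont}
Suppose that, along a sequence $R\to\infty$, the points $V_{z,R}$ converge in $\mathcal K$ to a point with profile $W$ and that $(x-z)/R\to y$. Fix $t>0$ and define measures $m_R$ by
$$\int f\,dm_R=\E_x\Big[e^{-\int_0^{tR^2}V(X_s)ds}\,f\Big(\frac{X_{tR^2}-z}{R}\Big)\Big].$$
Then the $m_R$ are tight and every weak limit point $m$ satisfies $m\le k_t^W(y,\cdot)$.
\end{lemma}

\begin{proof}
Tightness follows from the central limit theorem. Let $f\ge0$ be continuous with compact support, $Y_s=(X_{sR^2}-z)/R$ and $U=\min(V_{z,R},M)$. Then $\int f\,dm_R$ is at most
$$\E\Big[e^{-\int_0^tU(Y_s)ds}f(Y_t)\Big]=\sum_{l\ge0}(-1)^l\int_{0<t_1<\dots<t_l<t}\E\big[U(Y_{t_1})\cdots U(Y_{t_l})f(Y_t)\big]\,dt_1\cdots dt_l.$$
The $l$-th term is bounded by $\|f\|_\infty(Mt)^l/l!$. On the lattice, spread the law of $(Y_{t_1},\dots,Y_{t_l},Y_t)$ uniformly over the rescaled cells, on which $U$ is constant. This changes the expectation by $o(1)$. By the local central limit theorem and Scheff\'e's lemma, the resulting density converges in $L^1$ to the Brownian one started at $y$; in the continuous case this convergence is immediate. The bounded functions $U\otimes\dots\otimes U\otimes f$ converge weak-$*$ to $W_M\otimes\dots\otimes W_M\otimes f$. Hence the series converges to $K_t^{W_M}f(y)$, which decreases to $K_t^Wf(y)$ as $M\to\infty$.
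\end{proof}

The last ingredient says that non-admissible profiles are rare. Let $Z_n=\Z^d\cap[-n,n]^d$, which contains the centers of all cells meeting $\Lambda_n$.

\begin{lemma}\label{lem:ld}
Almost surely, both of the following hold.
\begin{enumerate}
\item Let $\mathcal E_R\subset\mathcal K$ be sets such that no limit of points of $\mathcal E_R$, along any sequence $R\to\infty$, is admissible. Then there is $\delta>0$ such that for all large $R$ and all $n$
$$\#\{z\in Z_n:V_{z,R}\in\mathcal E_R\}\le n^de^{-(1+\delta)N(R)}.$$
\item For every sequence $z_n\in Z_n$, all limit points of $V_{z_n,R_n}$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(0)=0$ and $\Psi(g)=\inf_{w>0}(gw+w^{-\beta})$ for $g>0$. By convexity,
\begin{equation}\label{eq:dual}
\sup_{g>0}\,(\Psi(g)-gw)=w^{-\beta}\qquad\mbox{for }0\le w<\infty,
\end{equation}
where both sides are $1$ if $\beta=0$. Write $h_R=h(R^{-2})$ and
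$$L_{R,M}(g)=\frac1{h_R}\log\E\exp\big(-h_R\,g\min(R^2V(0),M)\big).$$
This function is convex in $g$ and vanishes at $0$. We claim that for $g>0$
\begin{equation}\label{eq:site}
\limsup_{M\to\infty}\,\limsup_{R\to\infty}\,L_{R,M}(g)\le-\Psi(g).
\end{equation}
If $p=\P(V(0)=0)>0$, then $\beta=0$, $h_R\to\log(1/p)$ and the expectation tends to $p+(1-p)p^{gM}$, which gives \eqref{eq:site}. Otherwise $h_R\to\infty$. Dividing $[0,M]$ into intervals of length $\varepsilon$, we bound the expectation by
$$e^{-h_RgM}+\sum_{i=1}^{M/\varepsilon}\exp\big(-h_R\,g(i-1)\varepsilon-h(i\varepsilon R^{-2})\big).$$
By \eqref{eq:reg}, $\limsup_RL_{R,M}(g)\le-\min(gM,\Psi(g)-g\varepsilon)$, and \eqref{eq:site} follows again.

Consider a point of $\mathcal K$ whose profile has $I(W)>1$. By \eqref{eq:dual} and monotone convergence, there are $\delta>0$ and a simple function $g\ge0$, vanishing outside a bounded set on which $W$ is bounded, such that
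$$\int\Psi(g)-\int gW>1+4\delta.$$
Independence and Jensen's inequality on each rescaled cell give
$$\E\exp\Big(-N(R)\int g\min(V_{0,R},M)\Big)\le\exp\Big(N(R)\int L_{R,M}(g(y))\,dy\Big).$$
By \eqref{eq:site}, we can fix $M$ such that the last integral is at most $\delta-\int\Psi(g)$ for large $R$. The set
$$\mathcal O=\Big\{(W'_l)_{l\ge1}\in\mathcal K:\int gW'_M<\int gW+\delta\Big\}$$
is an open neighborhood of our point, and Markov's inequality gives
$$\P(V_{0,R}\in\mathcal O)\le e^{-(1+2\delta)N(R)}\qquad\mbox{for large }R.$$

Wiener's maximal inequality \cite{Wiener} states that a nonnegative stationary field $(\xi_z)$ satisfies $\P(\sup_nn^{-d}\sum_{z\in Z_n}\xi_z>\ell)\le C_d\,\E\xi_0/\ell$. Since $\sum_Re^{-\delta N(R)}<\infty$, the Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{eq:open}
\#\{z\in Z_n:V_{z,R}\in\mathcal O\}\le n^de^{-(1+\delta)N(R)}\qquad\mbox{for all large $R$ and all $n$}.
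\end{equation}
Countably many such sets $\mathcal O$, each with its own $\delta$, cover all non-admissible points. We work on the event that \eqref{eq:open} holds for each of them.

In (1), the limits form a compact set, which is covered by finitely many of the $\mathcal O$. By compactness of $\mathcal K$, their union contains $\mathcal E_R$ for all large $R$, and the claim follows with a smaller $\delta$. In (2), we have $N(R_n)\ge d\log n$, so the bound in \eqref{eq:open} is less than $1$. Hence $V_{z_n,R_n}$ eventually avoids each $\mathcal O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}.}\label{sec:pf2}
\begin{proof}
Fix a rational $0<\eta<\min(a,b,1)/4$. We first show that few places allow the walk to survive for long, and deduce that there are few small eigenvalues and few high peaks. We then construct enough wells to match these bounds.

\medskip
{\bf Part 1: exceptional cells.} Let
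$$\sigma_t(x)=\E_x\,e^{-\int_0^tV(X_s)ds}\ \ge\ \P_x(\zeta>t).$$
By \eqref{eq:decay}, every sufficiently large $T>1$ satisfies $s_T^W(0)<e^{-(a-\eta)T}$ for all admissible $W$. We fix such a $T$, subject to one more largeness condition in Part 3. Call a cell \emph{$R$-exceptional} if it contains a point $x$ with
$$\int_0^{TR^2}\sigma_t(x)\,dt\ge(b+\eta)R^2\qquad\mbox{or}\qquad\sigma_{TR^2}(x)\ge e^{-(a-\eta)T}.$$
For the cell of $z$ this is a condition of the form $V_{z,R}\in\mathcal E_R$. If $V_{z,R}$ converges to a point with admissible profile $W$ and $x$ lies in the cell of $z$, then Lemma \ref{lem:cont} and Fatou's lemma give
$$\limsup R^{-2}\int_0^{TR^2}\sigma_t(x)\,dt\le u^W(0)\le b,\qquad\limsup\sigma_{TR^2}(x)\le s_T^W(0).$$
So Lemma \ref{lem:ld}(1) applies. For large $R$ and all $n$, at most $n^de^{-(1+\delta)N(R)}$ cells meeting $\Lambda_n$ are $R$-exceptional.

\medskip
{\bf Part 2: few small eigenvalues.} Let $t=TR^2$ and let $E$ be the part of $\Lambda_n$ covered by $R$-exceptional cells. Let $\phi_1,\dots,\phi_l$ be orthonormal eigenfunctions with eigenvalues at most $(a-2\eta)R^{-2}$. Multiply \eqref{eq:rep} by $\phi_i(x)$, integrate, and use $2\phi_i(x)\phi_i(y)\le\phi_i(x)^2+\phi_i(y)^2$ and the symmetry of the kernel of $e^{-tH}$. This yields
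$$e^{-(a-2\eta)T}\le\int_{\Lambda_n}\sigma_t\,\phi_i^2\le e^{-(a-\eta)T}+\int_E\phi_i^2.$$
Thus $\int_E\phi_i^2$ is bounded below by a positive constant. On the other hand,
$$\sum_{i=1}^l\phi_i(x)^2\le e^{aT}e^{-tH}(x,x)\le e^{aT}.$$
Integrating over $E$ gives $l\le C|E|$. Therefore, for large $R$ and all $n$,
\begin{equation}\label{eq:feweig}
\#\{i:\lambda_i\le(a-2\eta)R^{-2}\}<n^de^{-N(R)}.
\end{equation}

\medskip
{\bf Part 3: few high peaks.} Suppose that $u(x_0)\ge(b+2\eta)R^2$. This could be caused by a much larger well some distance away, so we first move to a better point, as is customary in blow-up arguments. Let $x$ maximize $\sqrt{u(x)}-|x-x_0|$. Then
$$u(x)\ge u(x_0),\qquad|x-x_0|\le\sqrt{u(x)},\qquad\sqrt{u(y)}\le\sqrt{u(x)}+|y-x|\quad\mbox{for all }y.$$
Choose $S=2^kR$, $k\ge0$, such that
$$(b+2\eta)S^2\le u(x)<4(b+2\eta)S^2,$$
and let $t=TS^2$. Since $\E_x|X_t-x|^4\le C_dt^2$, we have $\E_xu(X_t)^2\le(C_0TS^2)^2$, where $C_0$ depends only on $d$ and $b$. If the cell of $x$ were not $S$-exceptional, then \eqref{eq:game}, the Markov property and the Cauchy--Schwarz inequality would give
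\begin{align*}
u(x)&\le\int_0^t\sigma_s(x)\,ds+\sigma_t(x)^{1/2}\big(\E_xu(X_t)^2\big)^{1/2}\\
&\le\big(b+\eta+C_0Te^{-(a-\eta)T/2}\big)S^2.
\end{align*}
We take $T$ so large that $C_0Te^{-(a-\eta)T/2}<\eta$, which makes this impossible. Hence $x_0$ lies within distance $C2^kR$ of a $2^kR$-exceptional cell meeting $\Lambda_n$, for some $k\ge0$. By Part 1, for large $R$ and all $n$,
\begin{equation}\label{eq:fewpeaks}
\begin{split}
\#\big\{\mbox{cells meeting }\{u\ge(b+2\eta)R^2\}\big\}&\le Cn^d\sum_{k\ge0}(2^kR)^de^{-(1+\delta)2^kN(R)}\\
&<n^de^{-N(R)}.
\end{split}
\end{equation}

\medskip
{\bf Part 4: many wells.} Let $\tau_r$ be the exit time of $B_t$ from $D_r$. We claim that each of the two conditions
\begin{align}
&\E_0\int_0^{\tau_r}e^{-\int_0^tW(B_s)ds}\,dt>b-\eta,\label{eq:wellu}\\
&\int|\nabla f|^2+Wf^2<(a+\eta)\int f^2\quad\mbox{for some }f\in C_c^\infty(D_r),\label{eq:welll}
\end{align}
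holds for some $r<\infty$ and some continuous $W:\R^d\to(0,\infty)$ with $\int_{D_r}W^{-\beta}<1$. The pair $(r,W)$ may be different for the two conditions.

Indeed, by Lemma \ref{lem:sym} we may start from a radial nondecreasing admissible $W_0$ with $u^{W_0}(0)>b-\eta$, respectively $\lambda(W_0)<a+\eta$. Let $r_0\le\infty$ be the radius of $\{W_0<\infty\}$. The strict inequality persists on $D_r$ for $r<r_0$ close to $r_0$. In the first case this is monotone convergence. In the second case we replace a symmetric decreasing test function $f$ by $(f-\varepsilon)_+$ and smooth it. We have $\int_{D_r}W_0^{-\beta}<1$. On $D_r$, the bounded monotone function $W_0$ is almost everywhere the decreasing limit of positive continuous functions, and the claim follows.

Fix either pair $(r,W)$, and fix $v_0>0$ with $\P(V(0)\ge v_0)>0$. Call $z\in\Z^d$ a \emph{well} if, for $z'\in\Z^d$,
\begin{align*}
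V(z')&\le R^{-2}\,W((z'-z)/R)&&\mbox{whenever }|z'-z|\le rR+\sqrt d,\\
V(z')&\ge v_0&&\mbox{whenever }rR+\sqrt d<|z'-z|\le rR+4\sqrt R.
\end{align*}
The second line concerns only $o(N(R))$ sites. By \eqref{eq:reg}, there is $0<\theta<1/3$ such that, for large $R$,
$$\P(z\mbox{ is a well})=\exp\Big(-N(R)\Big(\int_{D_r}W^{-\beta}+o(1)\Big)\Big)\ge e^{-(1-3\theta)N(R)}.$$
Let $n$ be large and $R_0\le R\le R_n$, with $R_0$ a large constant. We can place $c(n/R)^d$ disjoint balls of radius $(r+1)R$ with centers in $\Z^d$ inside $(-n,n)^d$. The number of centers that are wells is binomial, with mean at least
$$4n^de^{-(1-2\theta)N(R)}\ge n^{d\theta}.$$
By Chernoff's bound and the Borel--Cantelli lemma, almost surely for all large $n$ and all $R_0\le R\le R_n$, at least $2n^de^{-(1-2\theta)N(R)}$ of the centers are wells.

At a well we have $V_{z,R}\le W+o(1)$ on $D_r$. In case \eqref{eq:welll}, the functions $f((\,\cdot-z)/R)$ thus have Rayleigh quotient at most $(a+\eta)R^{-2}$. Their supports are disjoint and not adjacent, so
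\begin{equation}\label{eq:manyeig}
\#\{i:\lambda_i\le(a+\eta)R^{-2}\}\ge n^de^{-(1-2\theta)N(R)}.
\end{equation}

In case \eqref{eq:wellu}, Donsker's theorem and Fatou's lemma give $u(z)\ge(b-\eta)R^2$ at each of our wells once $R$ is large. We need distinct wells to produce distinct peaks. By \eqref{eq:fewpeaks}, all but $n^de^{-N(R)}$ of them have $u<(b+2\eta)R^2$ within distance $rR+4\sqrt R$ of $z$. Consider such a well, and a point $x$ within distance $1$ of the sphere of radius $rR+2\sqrt R$ about $z$. Started at $x$, the walk sees $V\ge v_0$ until the time $\tau$ at which it has moved a distance $\sqrt R$. Hence
$$u(x)\le\frac1{v_0}+(b+2\eta)R^2\,\E_xe^{-v_0\tau}=o(R^2).$$
The maximum of $u$ inside the sphere is therefore attained at a local maximum. So
\begin{equation}\label{eq:manypeaks}
\#\{i:u_i\ge(b-\eta)R^2\}\ge n^de^{-(1-2\theta)N(R)}.
\end{equation}

\medskip
{\bf Part 5: conclusion.} Let $j=o(n^d)$ and $R=R_{n,j}$. Then $R\to\infty$, $R\le R_n$ and, by the definition of $R_{n,j}$ and \eqref{eq:N},
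$$n^de^{-N(R)}\le j\le n^de^{-(1-2\theta)N(R)}$$
for large $n$. Now \eqref{eq:feweig}, \eqref{eq:manyeig}, \eqref{eq:fewpeaks} and \eqref{eq:manypeaks} give
$$a-2\eta\le R^2\lambda_j\le a+\eta,\qquad b-\eta\le R^{-2}u_j\le b+2\eta.$$
Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}.}\label{sec:pf3}
\begin{proof}
We work on the event where Theorem \ref{thm:2} and Lemma \ref{lem:ld} hold, and write $R=R_n$. Then $R^2\lambda_j\to a$ and $R^{-2}\max u\to b$. Normalize $\phi_n(x_n)=1$, extend $\phi_n$ by zero, and let $z_n$ be the center of the cell of $x_n$. It suffices to show that every subsequence has a further subsequence along which the assertions hold. By Lemma \ref{lem:ld}(2), we may thus assume that $V_{z_n,R}$ converges to a point with admissible profile $W$.

\medskip
{\bf Part 1: the shape of the well.} Inequality \eqref{eq:surv} and Lemma \ref{lem:cont} give $s_t^W(0)\ge e^{-at}$ for all $t$. By \eqref{eq:decay}, this forces $\lambda(W)=a$. Moreover,
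$$u(x)\le\int_0^{TR^2}\sigma_t(x)\,dt+\sigma_{TR^2}(x)\max u$$
for every $T$. Applying Lemma \ref{lem:cont} and then letting $T\to\infty$, we find that
\begin{equation}\label{eq:envelope}
\limsup_{n\to\infty}R^{-2}u(z_n+Ry_n)\le u^W(y)\qquad\mbox{whenever }y_n\to y.
\end{equation}
If $\beta>0$, then $u^W(y)<b$ for all $y$ by Lemma \ref{lem:rigid}. Choosing $z_n+Ry_n$ to maximize $u$ within distance $AR$ of $x_n$, and passing to a convergent subsequence, proves (2).

\medskip
{\bf Part 2: the extremum is at the center.} Let $\beta=0$. By Lemma \ref{lem:rigid}, $K_t^W$ is the semigroup of Brownian motion killed on leaving an open ball $\Omega$ of volume one. Let $\psi$ be the positive $L^2$-normalized ground state of $\Omega$, extended by zero. Its eigenvalue is $a$.

Put $f_n(y)=|\phi_n(z_n+Ry)|$, with $f_n=0$ off the rescaled lattice in the discrete case. Let $\Phi_l$ be the upper semicontinuous envelope of $\sup_{n\ge l}f_n$ and let $\Phi=\inf_l\Phi_l$. Then $0\le\Phi\le1$ and $\Phi(0)=1$, and for each $y$ we have $f_n(y_n)\to\Phi(y)$ along some subsequence with $y_n\to y$.

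Fix $t>0$. Given $y_n\to y$, let $m_n$ be the law of $(X_{tR^2}-z_n)/R$ on the event $\{\zeta>tR^2\}$, for the walk started at $z_n+Ry_n$. These measures are dominated by those in Lemma \ref{lem:cont}. They are therefore tight, and each limit point $m$ satisfies $m\le k_t^W(y,\cdot)$. Along a subsequence with $m_n\to m$, we apply \eqref{eq:rep}, use the portmanteau theorem for $\Phi_l$ and let $l\to\infty$ to get
\begin{equation}\label{eq:limitrep}
\limsup_{n\to\infty}f_n(y_n)\le e^{at}\int\Phi\,dm\le e^{at}K_t^W\Phi(y).
\end{equation}
Hence $\Phi\le e^{at}K_t^W\Phi$. Letting $t\to\infty$ gives
$$\Phi\le\kappa\psi\quad\mbox{everywhere},\qquad\mbox{where }\kappa=\int\Phi\psi.$$
Both sides have the same integral against $\psi$, so $\Phi=\kappa\psi$ almost everywhere on $\Omega$. By continuity, $\kappa\psi\le1$ everywhere. Since also $1=\Phi(0)\le\kappa\psi(0)$, we have $\kappa\psi(0)=1$, and $0$ is the maximum point of $\psi$, which is the center of $\Omega$.

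\medskip
{\bf Part 3: the walk survives.} It remains to bound $u(x_n)$ from below. This does not follow from the convergence in $\mathcal K$, which overlooks sparse large values of $V$ that could still kill the walk. The representation formula rules them out. Take $y_n=(x_n-z_n)/R$ in \eqref{eq:limitrep}. Every limit point $m$ then satisfies
$$1\le e^{at}\int\kappa\psi\,dm\le e^{at}\int\kappa\psi\,dk_t^W(0,\cdot)=\kappa\psi(0)=1.$$
The nonnegative measure $k_t^W(0,\cdot)-m$ is carried by $\Omega$, where $\psi>0$, so it vanishes. Comparing total masses gives
$$\P_{x_n}(\zeta>tR^2)\to s_t^W(0)\qquad\mbox{for every }t>0.$$
By \eqref{eq:game} and Fatou's lemma, $\liminf R^{-2}u(x_n)\ge u^W(0)$. By the Proposition,
$$u^W(y)=\Big(b-\frac{|y|^2}{2d}\Big)_+ .$$
Thus $R^{-2}u(x_n)\to b$, which gives both limits in (1). Finally, fix $\varepsilon>0$. By \eqref{eq:envelope}, for large $n$ we have $u(x)<u(x_n)$ whenever $\varepsilon R/2\le|x-x_n|\le\varepsilon R$. The maximum of $u$ over $|x-x_n|\le\varepsilon R$ is therefore a local maximum.
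\end{proof}

\subsection{Proof of the Proposition.}
\begin{proof}
Let $\beta=0$ and $r=\omega_d^{-1/d}$. The potential that is $0$ on $D_r$ and $\infty$ elsewhere is admissible, and it lies below $W^*$ almost everywhere for every admissible $W$. By Lemma \ref{lem:sym} it is optimal in both problems. Hence $a=\mu_d/r^2$ and $b=\E_0\tau_r=r^2/(2d)$.

Now let $\beta\to\infty$ and fix $0<\varepsilon<1$. The potential equal to $1+\varepsilon$ on a ball of volume $(1+\varepsilon)^\beta$ and to $\infty$ elsewhere is admissible, so $\limsup a\le1+\varepsilon$. Every admissible $W^*$ is at least $1-\varepsilon$ outside the centered ball of volume $(1-\varepsilon)^\beta$, and this ball shrinks to a point. Lemma \ref{lem:sym} and dominated convergence, justified by \eqref{eq:decay}, give $\limsup b\le1/(1-\varepsilon)$. Thus $\limsup ab\le1$. Conversely, $ab\ge1$ for every $\beta>0$, by \eqref{eq:surv} and Theorem \ref{thm:2} applied to the distribution with $h(v)=v^{-\beta}$.
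\end{proof}

\end{document}
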